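\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\io{\int_\Omega}

\begin{document}
\title{Boundedness up to the Sobolev Exponent in a Degenerate Keller--Segel Type Model with Signal-dependent Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for $u_t=\Delta(\gamma(v)u)$, $\e v_t-\Delta v+v=u$ in a smooth bounded domain of $\mathbb R^n$, $n\ge3$. For $\gamma(s)=s^{-k}$, classical solutions were known to be bounded when $k<\frac n{n-2}$, and this exponent was conjectured to be critical. We show that the critical exponent is $\frac{n+2}{n-2}$. Below it, every solution is uniformly bounded, in every domain and for every $\e\ge0$. The same holds for general decreasing motilities with $\limsup_{s\to\infty}(-s\gamma'/\gamma)<\frac{n+2}{n-2}$. Above it, unbounded solutions exist in small balls. The main tool is a Lyapunov-type functional obtained by integrating the energies of a family of obstacle problems.
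\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u),&x\in\Omega,\ t>0,\\
\e v_t-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\ \ \e v(x,0)=\e v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
where $\e\ge0$ and $\Omega\subset\mathbb R^n$, $n\ge3$, is a smooth bounded domain. It describes cells of density $u$ whose motility $\gamma(v)$ is lowered by a signal $v$ that they produce. The system is the local sensing case of the Keller--Segel model \cite{KS}, and it also arises in the modelling of bacterial stripes \cite{Fu}. We always assume
\begin{equation}\label{ini}
(u_0,v_0)\in C^0(\overline\Omega)\times W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\quad v_0>0\ \text{ in }\overline\Omega,
\end{equation}
and
\[
\mathrm{(A0)}:\quad \gamma\in C^3((0,\infty)),\qquad\gamma>0,\qquad\gamma'\le0 .
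\]
When $\e>0$ we also require
\[
\mathrm{(A1)}:\quad\lim_{s\to\infty}\gamma(s)=0 .
\]

Under these assumptions classical solutions are global \cite{JL,FSa,JLZ,XJ}. They need not be bounded, as the case $\gamma(s)=e^{-s}$ shows \cite{FSa}. The question is therefore how fast $\gamma$ may decay if all solutions are to remain bounded. Fujie and Jiang \cite{FJ} proved boundedness under $\mathrm{(A1)}$ and
\[
\mathrm{(A3)}:\quad l\,|\gamma'(s)|^2\le\gamma(s)\gamma''(s),\qquad s>0,
\]
with $l>\frac n2$ if $\e=0$ and $l=1+[\frac n2]$ if $\e>0$. For $\gamma(s)=s^{-k}$ this means $k<\frac2{n-2}$ (see also \cite{AY}) and $k\le1/[\frac n2]$, respectively. The range was then enlarged to $k<\frac n{n-2}$ by Jiang and Lauren\c cot \cite{JL} for $\e=0$, and by Fujie and Senba \cite{FSb} and Jiang, Lauren\c cot and Zhang \cite{JLZ} for $\e>0$. Non-monotone motilities are treated in \cite{XJ}, with the same exponent. The optimality of $\frac n{n-2}$ is posed as an open problem in \cite{JLZ} and is conjectured in \cite{FSb}. To our knowledge, no larger range was known, and no unbounded solution was known for any $k$.

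We show that the conjecture is false and identify the threshold. Put
\[
k_S=\frac{n+2}{n-2}.
\]

\begin{theorem}\label{TH1}
Let $n\ge3$ and $\e\ge0$. Assume $\mathrm{(A0)}$, assume $\mathrm{(A1)}$ if $\e>0$, and suppose that
\[
\mathrm{(A2)}:\quad\limsup_{s\to\infty}\frac{-s\gamma'(s)}{\gamma(s)}<k_S .
\]
Then for all data satisfying \eqref{ini}, the global classical solution of \eqref{P} satisfies
\[
\sup_{t\ge0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
\]
\end{theorem}

The number $k_S$ cannot be increased.

\begin{theorem}\label{TH2}
Let $n\ge3$ and $\gamma(s)=s^{-k}$ with $k>k_S$. There is $R_0>0$ such that for each ball $\Omega=B_R$ with $R\le R_0$ there is $\e_0>0$ with the following property. If $M>0$ and $0\le\e\le\e_0M^k$, then there are smooth positive radial data with $\io u_0=M$ for which
\[
\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\Omega)}=\limsup_{t\to\infty}\|v(t)\|_{L^\infty(\Omega)}=\infty .
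\]
\end{theorem}

For the model motility we thus have the following dichotomy.

\begin{corollary}
Let $n\ge3$, $\e\ge0$ and $\gamma(s)=s^{-k}$.
\begin{itemize}
\item If $0<k<\frac{n+2}{n-2}$, all solutions of \eqref{P} are bounded, in every smooth bounded domain.
\item If $k>\frac{n+2}{n-2}$, problem \eqref{P} has unbounded solutions in every sufficiently small ball.
\end{itemize}
\end{corollary}

\begin{remark}
If $l>1$, then $\mathrm{(A3)}$ says that $\gamma^{1-l}$ is concave, which gives $-s\gamma'/\gamma\le\frac1{l-1}$. Hence Theorem \ref{TH1} applies under $\mathrm{(A3)}$ with any $l>\frac{2n}{n+2}$, in place of the values $l>\frac n2$ and $l=1+[\frac n2]$ of \cite{FJ}. By Theorem \ref{TH2}, the constant $\frac{2n}{n+2}$ cannot be lowered.
\end{remark}

\begin{remark}
We do not decide the borderline case $k=k_S$. Note also that the results of \cite{JL,JLZ,XJ} assume two-sided power bounds on $\gamma$ rather than a bound on $\gamma'$, so they cover some motilities that violate $\mathrm{(A2)}$.
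\end{remark}

Let us describe the proof. As in the comparison method of \cite{FJa,FJ} and the duality arguments of \cite{BLT,DLTW}, we pass to a potential of $u$. If $\bar u$ is the mean of $u$ and $-\Delta z=u-\bar u$, then
\[
z_t=\lambda(t)-\gamma(v)u,
\]
where $\lambda$ is bounded, and $v/z$ is close to $1$ where $z$ is large. The exponent $k_S$ is the critical one for the stationary problem \cite{LNT}. However, the usual energy of that problem does not decrease along the flow, because $\lambda$ varies in time. We therefore look for a functional that does not change when a constant is added to $z$. It is
\[
\mathcal G(z)=\int_{\kappa_0}^\infty\io|\nabla(z-V_\kappa)|^2\,dx\,d\kappa ,
\]
where $V_\kappa$ is the largest function below $z$ with $-\Delta V_\kappa\le\kappa$. The map $z\mapsto V_\kappa$ is a partial balayage \cite{GuS}. For a radial decreasing density in $\mathbb R^n$ and $\kappa_0=0$, the functional equals $\frac n3\int|\nabla z|^3/|x|$. We prove that its dissipation is coercive for all $k<k_S$, with no symmetry assumption. The computation is in the spirit of the integral identities of Gidas and Spruck \cite{GS} and uses Weinberger's $P$-function \cite{W}.

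This coercivity needs the diffusion coefficient to be close to a suitable function of $z$ everywhere, which $\gamma(v)$ is only where $z$ is large. We therefore apply $\mathcal G$ to the solution $Z\ge z$ of a modified equation, and we show that $Z$ lags behind $z$ by at most one unit of time.

Theorem \ref{TH2} follows from a threshold argument of the kind introduced by Ni, Sacks and Tavantzis \cite{NST} for the semilinear heat equation. Here Pohozaev's identity is used to show that the stationary energy does decrease as long as only little mass is concentrated.

Section 2 collects preliminary results. Section 3 contains the inequality for the obstacle problems. Theorems \ref{TH1} and \ref{TH2} are proved in Sections 4 and 5.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\bar\varphi$ for the mean of $\varphi$, and $A=I-\Delta$ with Neumann conditions. The letters $C,c$ denote positive constants independent of time. The Neumann Green function of $-\Delta$ with mean zero lies between $-C$ and $C|x-y|^{2-n}$. Hence, if $F\ge0$ and $-\Delta Y\le F$ in the weak Neumann sense, then
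\begin{equation}\label{green}
Y(x)\le\bar Y+C\io|x-y|^{2-n}F(y)\,dy .
\end{equation}
We also use the Krylov--Safonov estimate \cite[Chapter VII]{Lie}. It states that a bounded solution of $Y_t-\alpha(x,t)\Delta Y=F$, $\partial_\nu Y=0$, with $F$ bounded and $\alpha$ between two positive constants, is uniformly H\"older continuous away from the initial time.

The next result is \cite[Theorem 1.1]{JL} for $\e=0$ and \cite[Theorem 1.1]{XJ} for $\e>0$, together with the preliminary estimates of those papers.

\begin{theorem}
Assume \eqref{ini} and $\mathrm{(A0)}$, and $\mathrm{(A1)}$ if $\e>0$. Then \eqref{P} has a unique global non-negative classical solution. The mass $\io u$ is constant, and $v\ge v_*$ for some constant $v_*>0$.
\end{theorem}

Put $\gamma^*=\gamma(v_*)$ and $w=A^{-1}u$, so that $w=v$ if $\e=0$. The key identity of \cite{FJa,FJ} and the second equation give
\begin{equation}\label{key}
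w_t+\gamma(v)u=A^{-1}[\gamma(v)u]\le\gamma^*w,\qquad(\e\partial_t+A)(w-v)=\e w_t .
\end{equation}
The following criterion is contained in \cite{JL,FSa,JLZ}. We recall the argument.

\begin{lemma}\label{crit}
If $v$ and $w$ are bounded on $\Omega\times(0,\infty)$, then so are $u$ and $\nabla v$.
\end{lemma}
\begin{proof}
By \eqref{key}, $w_t-\gamma(v)\Delta w$ is bounded, so $w$ is uniformly H\"older continuous for $t\ge1$. So is $v$: if $\e>0$, apply Schauder estimates to $(\e\partial_t+A)A^{-1}v=w$. Parabolic $L^p$ theory now bounds $w$ in $W^{2,1}_p$ on unit time intervals, for all $p<\infty$. Hence $\nabla v$ is bounded. Then $u_t=\nabla\cdot(\gamma(v)\nabla u+u\gamma'(v)\nabla v)$ is uniformly parabolic with bounded coefficients, and Moser's estimate bounds $u$ in terms of its mass.
\end{proof}

Define $z$ by $-\Delta z=u-\bar u$, $\partial_\nu z=0$, with $\bar z$ a constant so large that $z\ge1$. Then
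\begin{equation}\label{zeq}
z_t=\lambda(t)-\gamma(v)u,\qquad 0\le\lambda:=\overline{\gamma(v)u}\le\lambda^*:=\gamma^*\bar u .
\end{equation}
The next lemma sharpens the two-sided comparison of \cite{FSb,JLZ}.

\begin{lemma}\label{vz}
For each $\sigma>0$ there is $C_\sigma$ such that $|v-z|+|w-z|\le\sigma z+C_\sigma$.
\end{lemma}
\begin{proof}
If $AY\ge0$, then $0\le e^{-sA}Y\le Y$. Splitting $A^{-1}=\int_0^\infty e^{-sA}ds$ at $s=\sigma$ gives
\begin{equation}\label{smooth}
A^{-1}Y\le\sigma Y+C_\sigma\|Y\|_1 .
\end{equation}
Since $z-w=A^{-1}z-\bar u$ and $A(z+\bar u)\ge0$, this proves the bound on $|w-z|$.

Let $\e>0$. By \cite[Lemma 2.7]{FJ}, $v\le(1+\sigma)w+C_\sigma$ for every $\sigma>0$. By \eqref{key},
\[
(\e\partial_t+A)(w-v-\e\gamma^*A^{-1}v)\le0 .
\]
Hence $w-v\le\e\gamma^*A^{-1}v+C\le CA^{-1}w+C$, and \eqref{smooth} with $Y=w$ finishes the proof.
\end{proof}

\section{An inequality for a family of obstacle problems}
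In this section there is no time variable. We put $b=\frac n{n-2}$, so that $k_S=2b-1$. We fix $k\in(1,k_S)$ and a positive $g\in C^3([1,\infty))$ with
\begin{equation}\label{g}
0\le\ell(s):=-\frac{sg'(s)}{g(s)}\le k .
\end{equation}
The function $\psi(s)=g(s)/s$ is decreasing, and $-s\psi'=(\ell+1)\psi\le2b\psi$. We consider $Z\in C^2(\overline\Omega)$ with
\begin{equation}\label{class}
\partial_\nu Z=0,\qquad Z\ge1,\qquad\bar Z\le m_1,\qquad f:=-\Delta Z\ge-m_0 ,
\end{equation}
where $m_0,m_1>0$ are given. Constants may depend on $\Omega,k,g,m_0,m_1$, but not on $Z$ or $\kappa$.

\subsection{The obstacle problems}
For $\kappa\ge2m_0$ let
\begin{equation}\label{Kdef}
\mathcal K(\kappa)=\max\Big\{\io\big(2(f-\kappa)\zeta-|\nabla\zeta|^2\big):\ \zeta\in H^1(\Omega),\ \zeta\ge0\Big\}.
\end{equation}
We use the standard theory of the obstacle problem \cite{KiS}. The maximizer $\zeta_\kappa$ is unique, lies in $W^{2,p}(\Omega)$ for all $p<\infty$, and satisfies $\partial_\nu\zeta_\kappa=0$. With $D_\kappa=\{x\in\overline\Omega:\zeta_\kappa>0\}$ and $V_\kappa=Z-\zeta_\kappa$,
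\[
-\Delta V_\kappa=\kappa\ \text{ in }D_\kappa,\qquad-\Delta V_\kappa=f\le\kappa\ \text{ a.e. outside }D_\kappa .
\]
Moreover, $V_\kappa$ is the largest $V\le Z$ with $-\Delta V\le\kappa$ in the weak Neumann sense. Thus $V_\kappa\ge1$, $V_\kappa$ increases with $\kappa$, and $V_\kappa=Z$ for large $\kappa$. Since $\kappa|D_\kappa|=\int_{D_\kappa}f$, we have
\begin{equation}\label{Dsize}
|D_\kappa|\le\frac{m_0|\Omega|}\kappa\le\frac{|\Omega|}2,\qquad\mathcal K(\kappa)=\io|\nabla\zeta_\kappa|^2=\io(f-\kappa)\zeta_\kappa .
\end{equation}

We drop the index $\kappa$ when no confusion can arise. Let $H_D$ be the closure in $H^1(\Omega)$ of the functions with compact support in the relatively open set $D\subset\overline\Omega$. It contains every $H^1$ function whose modulus is bounded by an element of $H_D$. Let $\tau\in H_D$, $\tau\ge0$, be the torsion function, defined by $\io\nabla\tau\cdot\nabla\varphi=\io\varphi$ for all $\varphi\in H_D$. Put
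\[
h=V-\kappa\tau,\qquad G=|\nabla V|^2,\qquad P=G+\frac{2\kappa}nV,\qquad E=\nabla^2V+\frac\kappa nI .
\]
In $D$ the function $V$ is smooth, $E$ is trace-free, $\nabla P=2E\nabla V$ and $\Delta P=2|E|^2$. Hence for $\varphi\in H_D$,
\begin{equation}\label{weak}
\int_D\nabla h\cdot\nabla\varphi=0,\qquad
\int_D\nabla P\cdot\nabla\varphi=-2\int_D|E|^2\varphi+\int_{\partial\Omega}\varphi\,\partial_\nu G .
\end{equation}
Because $\partial_\nu V=0$, the term $\partial_\nu G$ is a quadratic form in $\nabla V$ given by the second fundamental form of $\partial\Omega$. In particular $|\partial_\nu G|\le C_\Omega G$. Taking $\varphi=(1-h)_+$ shows that $1\le h\le V$.

For $\kappa'>\kappa$, the weak maximum principle in $D_{\kappa'}$ and in $D_\kappa$ gives
\begin{equation}\label{quot}
\tau_{\kappa'}\le\frac{V_{\kappa'}-V_\kappa}{\kappa'-\kappa}\le\tau_\kappa .
\end{equation}
So $V_\kappa$ is locally Lipschitz in $\kappa$ for the sup norm, and $D_{\kappa'}\uparrow D_\kappa$ as $\kappa'\downarrow\kappa$. Consequently $\tau_{\kappa'}\to\tau_\kappa$ in $H^1(\Omega)$ and $V_{\kappa'}\to V_\kappa$ in $W^{2,p}(\Omega)$, and the quotient in \eqref{quot} tends to $\tau_\kappa$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$.

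Given $\kappa_0\ge2m_0$, define
\[
K(x)=\min\{\kappa\ge\kappa_0:\zeta_\kappa(x)=0\}.
\]
Then $D_\kappa=\{K>\kappa\}$ for $\kappa\ge\kappa_0$, and $|f|\le K$ a.e. At each $x\in\Omega$, the functions $Z$ and $V_{K(x)}$ have the same value and the same gradient.

The aim of this section is the following estimate.

\begin{proposition}\label{main}
There is $\delta_0\in(0,1)$, depending only on $n$ and $k$, and there are $\kappa_0$ and $C$ such that every $Z$ as in \eqref{class} satisfies
\[
\io g(Z)\Big(Kf^2-\frac12K^2f\Big)\ge\delta_0\io g(Z)K^3-C .
\]
\end{proposition}

\subsection{Auxiliary lemmas}
\begin{lemma}\label{point}
Let $0<\sigma\le\frac1{2n}$. For all $\kappa$ above a threshold independent of $Z$,
\begin{gather}
V\le C\kappa^{1-2/n},\qquad G\le\Big(\frac1b+\sigma\Big)\kappa V\qquad\text{in }\overline\Omega,\label{grad}\\
h\ge\Big(\frac2n-2\sigma\Big)V\ge\frac Vn,\qquad P\le(1+2n\sigma)\kappa h\qquad\text{in }D.\label{Pb}
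\end{gather}
\end{lemma}
\begin{proof}
The function $m_0-\Delta V$ lies between $0$ and $2\kappa$ and has integral $m_0|\Omega|$. So \eqref{green} gives the first bound.

Suppose the second bound fails at points $x_j$ for functions $V_j$ with $\kappa_j\to\infty$. Put
\[
r_j^2=V_j(x_j)/\kappa_j\to0,\qquad W_j(y)=V_j(x_j+r_jy)/V_j(x_j).
\]
Then $W_j>0$, $W_j(0)=1$ and $-m_0/\kappa_j\le-\Delta W_j\le1$. By Harnack's inequality and $W^{2,p}$ estimates, a subsequence converges locally in $C^1$. The limit $W$ is defined on $\mathbb R^n$, or on a half-space with Neumann condition, in which case we reflect it. After a rotation,
\[
W\ge0,\qquad W(0)=1,\qquad0\le F:=-\Delta W\le1,\qquad\partial_1W(0)>b^{-1/2}.
\]
By the Riesz decomposition, $W=c+\Gamma*F$, where $c\ge0$ and $\Gamma$ is the Newton kernel. For $R>0$ we get
\[
\partial_1W(0)-\frac{n-2}{2R}W(0)\le(n-2)\int F(y)\Gamma(y)\Big(\frac{y_1}{|y|^2}-\frac1{2R}\Big)dy .
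\]
The right side is largest when $F$ is the indicator of $B_R(Re_1)$. The potential of this ball has value $\frac{R^2}{n(n-2)}$ and slope $\frac Rn$ at the origin, so the right side is at most $\frac R{2n}$. Taking $R^2=n(n-2)$ gives $\partial_1W(0)\le b^{-1/2}$, a contradiction.

By \eqref{grad}, $P\le(1+\sigma)\kappa V$ and $G\le\kappa V$. Choose a smooth $\varrho$ with $0\le\varrho\le\sigma$ and $\partial_\nu\varrho=C_\Omega$, and put
\[
Q=P-\kappa h-\kappa(\sigma+\varrho)V .
\]
Then $Q\le\kappa^2\tau$, so $Q_+\in H_D$. Also $\partial_\nu Q\le0$ on $D\cap\partial\Omega$. In $D$, \eqref{grad} gives
\[
\Delta Q\ge\kappa\big(\sigma\kappa-2\nabla\varrho\cdot\nabla V-V\Delta\varrho\big)\ge0
\]
for large $\kappa$. Testing with $Q_+$ yields $P\le\kappa h+2\sigma\kappa V$. Since $P\ge\frac{2\kappa}nV$, this implies \eqref{Pb}.
\end{proof}

For a function $Y$ we introduce three expressions, in which $g,\psi$ and their derivatives are evaluated at $Y$:
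\begin{align*}
\Lambda^0_\kappa[Y]&=\kappa^3g,\qquad
\Lambda^1_\kappa[Y]=\kappa^2\big(-3g\Delta Y-2\kappa g-g'|\nabla Y|^2\big),\\
\Lambda^2_\kappa[Y]&=\kappa\Big(4\psi\Delta Y+\Big(3-\frac2n\Big)\kappa\psi+\psi'|\nabla Y|^2\Big)|\nabla Y|^2 .
\end{align*}
We also need the following non-negative functions on $D$:
\[
\Psi=\psi(h)-\psi(V),\qquad\Xi=\int_h^V\psi-(V-h)\psi(V),\qquad S=(V-h)\psi(V)+3\int_h^V\psi .
\]

\begin{lemma}\label{layer}
For $i=0,1,2$,
\begin{equation}\label{lay}
\io\Lambda^i_{K(x)}[Z]\,dx=\io\Lambda^i_{\kappa_0}[V_{\kappa_0}]\,dx+\int_{\kappa_0}^\infty R_i(\kappa)\,d\kappa ,
\end{equation}
where
\begin{align*}
R_0&=\kappa^2\int_D\big(3g(V)+(V-h)g'(V)\big),\qquad R_1=-2\kappa\int_Dg'(h)|\nabla h|^2,\\
R_2&=\int_D\Big\{\Big[\frac{2\kappa}b\psi(h)+\psi'(h)\Big(P-\frac{2\kappa}nh\Big)\Big]|\nabla h|^2-4\Psi\,E\nabla V\cdot\nabla h+2S|E|^2\Big\}\\
&\quad-\int_{\partial\Omega}\big(4(V-h)\psi(V)+3\Xi\big)\partial_\nu G .
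\end{align*}
\end{lemma}
\begin{proof}
Let $\partial_\nu Y=0$, and write $F=-\Delta Y$ and $H=|\nabla Y|^2$. For variations $\varphi$ with $\partial_\nu\varphi=0$, integration by parts gives these Euler--Lagrange expressions:
\begin{align*}
g(Y)F&:\quad2g'F-g''H,\\
\alpha(Y)H&:\quad2\alpha F-\alpha'H,\\
\alpha(Y)H^2&:\quad4\alpha FH-4\alpha\nabla Y\cdot\nabla H-3\alpha'H^2,\\
\psi(Y)FH&:\quad2\psi\big(F^2-|\nabla^2Y|^2\big)-2\psi'\nabla Y\cdot\nabla H-\psi''H^2 .
\end{align*}
Only the last one comes with a boundary term, namely $\int_{\partial\Omega}\varphi\psi\,\partial_\nu H$. None of them contains third derivatives, so by density the formulas hold for $Y,\varphi\in W^{2,p}$ with $p$ large.

Apply them along the segment from $V_\kappa$ to $V_{\kappa'}$ and use \eqref{quot}. It follows that $\kappa\mapsto\io\Lambda^i_\kappa[V_\kappa]$ is locally Lipschitz. Since $V_\kappa$ and $Z$ agree to second order a.e.\ outside $D_\kappa$, its right derivative is
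\[
\int_{\{K\le\kappa\}}(\partial_\kappa\Lambda^i_\kappa)[Z]+R_i,\qquad
R_i:=\int_D\big((\partial_\kappa\Lambda^i_\kappa)[V]+\tau L_i\big)+\text{boundary term},
\]
where $L_i$ is the Euler--Lagrange expression of $\Lambda^i_\kappa$ at $V$. Integrating from $\kappa_0$ to a number larger than $\max K$ gives \eqref{lay}. It remains to compute $R_i$. The formula for $R_0$ is immediate.

In $D$ we have
\[
-\Delta V=\kappa,\qquad|\nabla^2V|^2=|E|^2+\frac{\kappa^2}n,\qquad\nabla V\cdot\nabla G=\nabla V\cdot\nabla P-\frac{2\kappa}nG .
\]
Put $X_1=-2\kappa g'(V)\nabla V$ and $X_2=\big(\frac{2\kappa}b\psi(V)+\psi'(V)G\big)\nabla V$. Substitution gives $(\partial_\kappa\Lambda^i_\kappa)[V]=X_i\cdot\nabla V$ for $i=1,2$, and $L_1=\kappa\,\nabla\cdot X_1$. It also gives
\begin{align*}
\frac{L_2}\kappa&=-\frac{2\kappa^2}b\psi+\Big(1-\frac6n\Big)\kappa\psi'G+\psi''G^2+8\psi|E|^2+4\psi'\nabla V\cdot\nabla P\\
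&=\nabla\cdot X_2+8\psi|E|^2+3\psi'\nabla V\cdot\nabla P .
\end{align*}
As $X_i\cdot\nu=0$ and $\kappa\tau=V-h$, integration by parts yields $R_1=\int_DX_1\cdot\nabla h$ and
\[
R_2=\int_DX_2\cdot\nabla h+\int_D(V-h)\big(8\psi|E|^2+3\psi'\nabla V\cdot\nabla P\big)-4\int_{\partial\Omega}(V-h)\psi\,\partial_\nu G .
\]
Taking $\varphi=g(V)-g(h)$ in the first identity of \eqref{weak} gives the formula for $R_1$.

Next let $\alpha'(s)=\frac{2\kappa}b\psi(s)-\frac{2\kappa}ns\psi'(s)$, so that $X_2=\nabla\alpha(V)+P\nabla\psi(V)$. Taking $\varphi=\alpha(V)-\alpha(h)-P\Psi$ gives
\[
\int_DX_2\cdot\nabla h=\int_D\big(\alpha'(h)+P\psi'(h)\big)|\nabla h|^2+\int_D\Psi\,\nabla P\cdot\nabla h .
\]
Finally, $(V-h)\psi'(V)\nabla V=-\nabla\Xi-\Psi\nabla h$. The second identity of \eqref{weak} with $\varphi=\Xi$ therefore gives
\[
\int_D(V-h)\psi'\nabla V\cdot\nabla P=2\int_D\Xi|E|^2-\int_{\partial\Omega}\Xi\,\partial_\nu G-\int_D\Psi\,\nabla P\cdot\nabla h .
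\]
Since $\nabla P=2E\nabla V$ and $8(V-h)\psi(V)+6\Xi=2S$, the formula for $R_2$ follows.
\end{proof}

\begin{lemma}\label{num}
There are $\vartheta\in(0,1)$ and $C$, depending only on $n$, such that with $t=V/h$,
\[
h\Psi^2\le C\psi(h)S,\qquad\frac{2(n-1)}n\Big(1-\frac{2(t-1)}{n-2}\Big)h\Psi^2\le\vartheta\,\psi(h)S .
\]
\end{lemma}
\begin{proof}
Put $I=\int_1^ts^{-2b}ds$ and $m=2b+1$. For $s\ge1$ we have $\psi(hs)\ge\psi(h)s^{-2b}$. Hence
\[
\Psi\le\psi(h)(1-t^{-2b}),\qquad S\ge h\psi(h)(3+t^{-2b})I .
\]
By the Cauchy--Schwarz inequality,
\[
(1-t^{-2b})^2=\Big(\int_1^t2b\,s^{-2b-1}ds\Big)^2\le\frac{4b^2}m(1-t^{-m})I .
\]
This gives the first claim. For the second, put $x=t-1$ and note that $\frac{2(n-1)}n\frac{4b^2}m=m-\frac1m$ and $\frac2{n-2}=\frac{m-3}2$. It suffices to show that
\begin{equation}\label{numeric}
\Big(m-\frac1m\Big)(1-t^{-m})\Big(1-\frac{m-3}2x\Big)\le\vartheta\,(3+t^{1-m}),\qquad0\le x\le\frac2{m-3}.
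\end{equation}

Let $n\ge4$, so that $3<m\le5$. By the AM--GM inequality, $t^{-5}+\frac35t\ge6(\frac3{25})^{5/6}>1$. Hence $t^{-m}\ge\frac{m-3}m(1-\frac32x)$, that is, $m(1-t^{-m})\le3(1+\frac{m-3}2x)$. The left side of \eqref{numeric} is then at most $3(1-m^{-2})$.

Let $n=3$, so that $m=7$ and $t\le\frac32$. Now $t^{-7}+2t\ge8(\frac27)^{7/8}>\frac83$. The left side of \eqref{numeric} is then at most
\[
\frac{48}7\Big(\frac13+2x\Big)(1-2x)\le\frac{64}{21}<3+\Big(\frac23\Big)^6 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Since $k<k_S$, we can fix $a$ with $\frac{nk}{n+2}<a<b$. We will choose $\delta\le\frac29$ and $\sigma$ small, depending only on $n$ and $k$, and then $\kappa_0$ large. Put
\[
\Lambda=\Big(\frac12-\delta\Big)\Lambda^1+\frac a2\Lambda^2,\qquad R=\Big(\frac12-\delta\Big)R_1+\frac a2R_2 .
\]

\emph{Step 1: a pointwise inequality.} Let $y=|\nabla Z|^2/(KZ)$, $\xi=f/K-1+ay$ and $\ell=\ell(Z)$. By \eqref{grad} with $\kappa=K(x)$, we have $0\le y\le\frac1b+\sigma$. The definitions give
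\[
\frac{\Lambda^1_K[Z]}{g(Z)K^3}=\frac{3f}K-2+\ell y,\qquad\frac{\Lambda^2_K[Z]}{g(Z)K^3}=y\Big(3-\frac2n-\frac{4f}K-(\ell+1)y\Big).
\]
Completing the square, we find
\[
\frac{g(Z)(Kf^2-\frac12K^2f)-\Lambda_K[Z]}{g(Z)K^3}=\xi^2+\frac y2\Pi(y)+\delta\big(1+3\xi+(\ell-3a)y\big),
\]
where $\Pi(y)=\frac{n+2}na-\ell+ay(\ell+1-2a)$. This affine function satisfies
\[
\Pi(0)\ge\frac{n+2}na-k>0,\qquad\Pi\Big(\frac1b\Big)=\Big(1-\frac ab\Big)(2a-\ell)\ge\Big(1-\frac ab\Big)(2a-k)>0 .
\]
For small $\sigma$ it is therefore at least some $c_1=c_1(n,k)>0$ on $[0,\frac1b+\sigma]$. Take $\delta=\min\{\frac{c_1}{6a},\frac29\}$. Then the quotient above is at least $\delta-\frac94\delta^2\ge\frac\delta2$, so that
\begin{equation}\label{st1}
g(Z)\Big(Kf^2-\frac12K^2f\Big)\ge\Lambda_K[Z]+\frac\delta2g(Z)K^3 .
\end{equation}

\emph{Step 2: the interior terms of $R$.} Let $\kappa\ge\kappa_0$ and now write $\ell=\ell(h)$. In this step $C$ depends only on $n$. By \eqref{Pb}, the coefficient of $|\nabla h|^2$ in $R$ is at least
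\[
\kappa\psi(h)\Big[(1-2\delta)\ell+\frac a{2b}(1-\ell)-C\sigma\Big]\ge\frac{a\kappa\psi(h)}{2b}(1-C\sigma).
\]
Also by \eqref{Pb}, with $t=V/h$,
\[
G\le\frac{\kappa h}b\Big(1-\frac{2(t-1)}{n-2}+C\sigma\Big).
\]
Since $E$ is symmetric and trace-free, $|E\nabla V|^2\le\frac{n-1}n|E|^2G$. By Young's inequality and Lemma \ref{num},
\[
aS|E|^2-2a\Psi\,E\nabla V\cdot\nabla h\ge-\frac{a\kappa\psi(h)}{2b}(\vartheta+C\sigma)|\nabla h|^2 .
\]
For small $\sigma$, the interior terms of $R$ are thus at least $c_2\kappa\int_D\psi(h)|\nabla h|^2$ with $c_2>0$.

\emph{Step 3: the boundary term.} As $V\le nh$, we have $\Xi\le C(V-h)\psi(V)$. Moreover $|\partial_\nu G|\le C\kappa V$. By the trace inequality in $W^{1,1}(\Omega)$, Young's inequality and \eqref{grad}, the boundary term of $R$ is bounded in modulus by
\begin{align*}
C\kappa\int_{\partial\Omega}(V-h)g(V)&\le C\kappa\int_Dg(V)\big(V+|\nabla V|+|\nabla h|\big)\\
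&\le c_2\kappa\int_D\psi(h)|\nabla h|^2+C\kappa^{2-1/n}\int_Dg(V).
\end{align*}
On the other hand, \eqref{Pb} gives $(V-h)|g'(V)|\le k(\frac1b+2\sigma)g(V)\le2g(V)$ for small $\sigma$. Hence $R_0\ge\kappa^2\int_Dg(V)$, and we conclude that $R\ge-C\kappa_0^{-1/n}R_0$.

By \eqref{lay} with $i=0$, we have $\int_{\kappa_0}^\infty R_0\le\io g(Z)K^3$. By \eqref{grad}, $|\Lambda_{\kappa_0}[V_{\kappa_0}]|\le C\kappa_0^3$. So \eqref{lay} with $i=1,2$ yields
\[
\io\Lambda_K[Z]\ge-C\kappa_0^3-C\kappa_0^{-1/n}\io g(Z)K^3,
\]
with $C$ independent of $\kappa_0$. For large $\kappa_0$, this and \eqref{st1} prove the proposition with $\delta_0=\delta/4$.\qed

\section{Time-independent upper bounds of $v$}
In this section we prove Theorem \ref{TH1}. By $\mathrm{(A2)}$ there are $k\in(1,k_S)$ and $s_0>0$ such that $-s\gamma'\le k\gamma$ for $s\ge s_0$. Let $\delta_0$ be given by Proposition \ref{main}, and put $\eta=\delta_0/24$ and $\phi=\gamma(v)u$.

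\subsection{A modified equation}
\begin{lemma}\label{gchoice}
There are $L\ge s_0$ and $N>1$ such that $g(s):=\gamma(s+L)$ satisfies \eqref{g} and
\begin{align}
\gamma(v)&\ge(1-\eta)g(z)&&\text{everywhere},\label{glow}\\
\gamma(v)&\le(1+\eta)g(z+1+2\lambda^*)&&\text{where }z+1+2\lambda^*\ge N .\label{gup}
\end{align}
\end{lemma}
\begin{proof}
Apply Lemma \ref{vz} and take $L=s_0+C_\sigma$. Then $v\le(1+\sigma)(z+L)$ everywhere, and $v\ge(1-2\sigma)(z+1+2\lambda^*+L)\ge s_0$ where $z$ is large. Since $\gamma$ is non-increasing and $s^k\gamma(s)$ is non-decreasing for $s\ge s_0$, both bounds follow for small $\sigma$.
\end{proof}

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For a constant $B\ge1$ to be chosen, consider
\begin{equation}\label{Zeq}
\begin{cases}
Z_t=\lambda(t)-\Theta,&x\in\Omega,\ t>3,\\
\partial_\nu Z=0,\qquad Z(\cdot,3)=z(\cdot,3),
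\end{cases}
\end{equation}
where
\[
\Theta=g(Z)\big(\alpha U+B\chi(Z-z)\big),\qquad U=\bar u-\Delta Z,\qquad\alpha=1-\eta+4\eta\chi(Z-z).
\]

\begin{lemma}\label{Zex}
Problem \eqref{Zeq} has a global classical solution. It satisfies $Z\ge z$, $\Theta\ge0$ and $U\ge-B$.
\end{lemma}
\begin{proof}
By \eqref{zeq} and \eqref{glow}, $z$ is a subsolution of this quasilinear problem. The function $\|z(3)\|_\infty+\lambda^*(t-3)$ is a supersolution. So the local solution lies between them, and the equation is uniformly parabolic on bounded time intervals. The Krylov--Safonov and Schauder estimates then give global existence.

We have $U_t=\Delta\Theta$, $(Z-z)_t=\phi-\Theta$ and $4\eta U+B=\frac{4\eta\Theta}{\alpha g(Z)}+\frac{(1-\eta)B}\alpha$. Differentiating the definition of $\Theta$ therefore gives
\[
\Theta_t-\alpha g(Z)\Delta\Theta-c(x,t)\Theta=\frac{(1-\eta)B}\alpha\,g(Z)\chi'(Z-z)\phi\ge0,\qquad\partial_\nu\Theta=0,
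\]
with $c$ bounded on bounded time intervals. Since $\Theta(\cdot,3)\ge0$, we get $\Theta\ge0$. As $\chi\le\alpha$, this implies $U\ge-B$.
\end{proof}

\begin{lemma}\label{lag}
If $B$ is large enough, then $Z(x,t)\le z(x,t-1)+\lambda^*+1$ for all $x\in\Omega$ and $t\ge3$.
\end{lemma}
\begin{proof}
For $0\le\theta\le2$ put $u_\theta=u(\cdot,t-\theta)$, $\phi_\theta=\phi(\cdot,t-\theta)$ and
\[
y_\theta=1+z(\cdot,t-\theta)+\int_{t-\theta}^t\lambda .
\]
By \eqref{zeq},
\[
\partial_ty_\theta=\lambda-\phi_\theta,\qquad\partial_\theta y_\theta=\phi_\theta\ge0,\qquad-\Delta y_\theta=u_\theta-\bar u .
\]
We will show that $Z\le y_1$. This holds at $t=3$. If it holds on $[3,T]$, then $Z_t\le\lambda$ gives $Z\le y_2$ on $[3,T+1]$. It therefore suffices to prove that $Z\le y_2$ on an interval $[3,T]$ implies $Z\le y_1$ on the same interval. The constants below do not depend on $B$ or $T$.

\emph{Step 1: a differential inequality.} Let $\rho(s)=\int_1^sd\sigma/g(\sigma)$ and $\Omega_\theta=\{Z>y_\theta\}$, and put
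\[
e(\theta,t)=\io\big(\rho(Z)-\rho(y_\theta)\big)_+,\qquad e_1(\theta,t)=\io\big(\rho(\min\{Z,N\})-\rho(y_\theta)\big)_+ .
\]
These Lipschitz functions are non-increasing in $\theta$ and vanish at $\theta=2$. Also $e_1\le\min\{e,C_1\}$ with $C_1=\rho(N)|\Omega|$. Almost everywhere,
\[
-\partial_\theta e=F_1+F_2,\qquad-\partial_\theta e_1=F_1,
\]
where $F_1$ and $F_2$ are the integrals of $\phi_\theta/g(y_\theta)$ over $\Omega_\theta\cap\{y_\theta<N\}$ and $\Omega_\theta\cap\{y_\theta\ge N\}$. Since $(1/g)'\le k\rho'$,
\[
\partial_te\le k\lambda^*e-m+F_1+F_2,\qquad m:=\int_{\Omega_\theta}\frac\Theta{g(Z)} .
\]
On $\Omega_\theta$ we have $Z>z+1$, so $\Theta/g(Z)=(1+3\eta)U+B$. Kato's inequality gives $\int_{\Omega_\theta}U\ge\int_{\Omega_\theta}u_\theta$, and \eqref{gup} gives $F_2\le(1+\eta)\int_{\Omega_\theta}u_\theta$. Using also $\Theta\ge0$, we obtain
\[
m\ge(1+\eta)F_2,\qquad m\ge B|\Omega_\theta|,\qquad m\ge\int_{\Omega_\theta}U_+ .
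\]

Let $d=(Z-y_\theta)_+$, so that $-\Delta d\le U_+\one_{\Omega_\theta}$. If $|\Omega_\theta|\le|\Omega|/2$, integrating \eqref{green} over $\Omega_\theta$ gives
\[
e_1\le C\io d\le C|\Omega_\theta|^{2/n}m .
\]
If $|\Omega_\theta|>|\Omega|/2$, the bound $e_1\le C|\Omega_\theta|^{2/n}m$ follows from $e_1\le C_1$ and $m\ge|\Omega_\theta|$. In both cases $e_1\le CB^{-2/n}m^{1+2/n}$. Since $m\ge\frac\eta4m+(1+\frac\eta2)F_2$, we arrive at
\begin{equation}\label{pdi}
\partial_te\le k\lambda^*e+\frac\eta2\partial_\theta e-2\partial_\theta e_1-cB^\iota e_1^{1-\iota},\qquad\iota=\frac2{n+2}.
\end{equation}

\emph{Step 2: a weighted estimate.} Fix $p\ge\max\{2(k\lambda^*+1)/\eta,\ 1+1/\iota\}$. For $j\ge2p$ put
\[
r(\theta)=\min\Big\{\frac p{(1-\theta)_+},\,j\Big\},\qquad\omega(\theta)=\exp\int_0^\theta r,\qquad\mathcal F(t)=\int_0^2\omega e\,d\theta .
\]
Multiply \eqref{pdi} by $\omega$ and integrate by parts in $\theta$. As $r\ge p$,
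\[
\mathcal F'\le-\mathcal F+2C_1+\int_0^2\omega e_1^{1-\iota}\big(2re_1^\iota-cB^\iota\big)d\theta .
\]
We claim that $re_1^\iota\le C$, uniformly in $j$, as long as $\mathcal F\le3C_1$. For $\theta\le\frac12$ this is clear. For $\theta\ge\frac12$ we have $\omega\ge(r/p)^p\ge2$, and $r$ is non-decreasing, so
\[
\int_0^\theta\omega\ge\frac{\omega(\theta)-1}{r(\theta)}\ge c\,r(\theta)^{p-1}.
\]
Since $e$ is non-increasing in $\theta$, it follows that $e_1\le e\le Cr^{1-p}$. The claim follows because $\iota(p-1)\ge1$.

For large $B$ we thus have $\mathcal F'\le-\mathcal F+2C_1$ as long as $\mathcal F\le3C_1$. Since $\mathcal F(3)=0$, we get $\mathcal F\le2C_1$ on $[3,T]$. Hence $e(1,t)\le Cj^{1-p}$, and letting $j\to\infty$ gives $Z\le y_1$.
\end{proof}

\subsection{Boundedness}
Fix $B$ as in Lemma \ref{lag}. By Lemmas \ref{Zex} and \ref{lag}, $Z(\cdot,t)$ satisfies \eqref{class} with $m_0=\bar u+B$ and $m_1=\bar z+\lambda^*+1$, for all $t\ge3$. Moreover, with $f=-\Delta Z$,
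\begin{equation}\label{Th}
|\Theta-g(Z)f|\le g(Z)\big(3\eta|f|+C\big),\qquad\Theta\ge\tfrac12g(Z)f_+ .
\end{equation}
Let $\kappa_0$ be given by Proposition \ref{main}. Using the notation of Section 3 for $Z(\cdot,t)$, put
\[
\mathcal G(t)=\int_{\kappa_0}^\infty\mathcal K(\kappa,t)\,d\kappa .
\]

\begin{lemma}\label{lyap}
For a.e.\ $t>3$, $\ \mathcal G'+\delta_0\io g(Z)K^3\le C$.
\end{lemma}
\begin{proof}
Use the maximizers in \eqref{Kdef} at two nearby times as competitors for each other. This shows that $\mathcal K$ is locally Lipschitz in $t$, uniformly in $\kappa$, and that
\[
\partial_t\mathcal K=-2\io Z_t\Delta\zeta_\kappa=2\io\Theta\,\Delta\zeta_\kappa=-2\int_{D_\kappa}\Theta(f-\kappa).
\]
The term $\lambda(t)$ has dropped out because $\io\Delta\zeta_\kappa=0$. Integrating in $\kappa$,
\[
\frac12\mathcal G'=-\io\Theta\Big((K-\kappa_0)f-\frac{K^2-\kappa_0^2}2\Big).
\]
Since $|f|\le K$, \eqref{Th} gives
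\[
\frac12\mathcal G'\le-\io g(Z)\Big(Kf^2-\frac12K^2f\Big)+\io g(Z)\big(6\eta K^3+CK^2\big).
\]
The claim follows from Proposition \ref{main}, Young's inequality and $6\eta=\delta_0/4$.
\end{proof}

\begin{proposition}\label{Zb}
$Z$ is bounded on $\Omega\times(3,\infty)$.
\end{proposition}
\begin{proof}
Let $T>3$, and let $H=Z(x_0,t_0)$ be the maximum of $Z$ over $\overline\Omega\times[3,T]$. We assume that $H$ is large and derive a contradiction, with constants independent of $T$. Note that $g(Z)\ge cH^{-k}$ on $[3,T]$.

\emph{Upper bound for $\mathcal G$.} By \eqref{Dsize}, $\mathcal K\le H\io f_+\le CH$. By \eqref{Dsize} and the Sobolev--Poincar\'e inequality, $\|\zeta_\kappa\|_2\le C\kappa^{-1/n}\|\nabla\zeta_\kappa\|_2$, so that also
\[
\mathcal K\le C\kappa^{-2/n}\int_{\{K>\kappa\}}K^2 .
\]
Use the first bound for $\kappa\le H^{n(k-1)/(n+2)}$ and the second for larger $\kappa$. This gives
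\[
\mathcal G\le CH^\beta\Big(1+\io g(Z)K^3\Big),\qquad\beta=\frac{nk+2}{n+2}<k .
\]
By Lemma \ref{lyap}, $\mathcal G'+cH^{-\beta}\mathcal G\le C$. Therefore
\begin{equation}\label{Gup}
\mathcal G\le CH^\beta\quad\text{on }[3,T].
\end{equation}

\emph{Lower bound for $\mathcal G$.} Since $Z_t\le\lambda^*$, the interval $I=[t_0-H/(2\lambda^*),t_0]$ lies in $[3,T]$, and $Z(x_0,t)\ge H/2$ on $I$. Integrating \eqref{Zeq} gives $\int_I\Theta\,dt\le2H$ at every point. Let $F$ be the average of $f+m_0$ over $I$. By \eqref{Th} and \eqref{green},
\[
0\le F\le CH^k,\qquad\io F=m_0|\Omega|,\qquad\io|x-x_0|^{2-n}F\ge cH .
\]
The regions $|x-x_0|\le cH^{-(k-1)/2}$ and $|x-x_0|\ge CH^{-1/(n-2)}$ contribute at most half of this lower bound, for suitable constants. The remaining region is covered by $O(\log H)$ dyadic annuli. Hence there are $r$ and $t\in I$ with
\[
cH^{-\frac{k-1}2}\le r\le CH^{-\frac1{n-2}},\qquad m:=\int_{\Omega\cap B_r(x_0)}\big(f(\cdot,t)+m_0\big)\ge\frac{cHr^{n-2}}{\log H}.
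\]
In particular $mr^{-n}$ is large. Test \eqref{Kdef} with $cmr^{2-n}$ times a standard cut-off function between $B_r(x_0)$ and $B_{2r}(x_0)$. This gives $\mathcal K(\kappa,t)\ge cm^2r^{2-n}$ for $\kappa_0\le\kappa\le cmr^{-n}$. Thus
\begin{equation}\label{Glow}
\mathcal G(t)\ge cm^3r^{2-2n}\ge\frac{cH^3r^{n-4}}{(\log H)^3}.
\end{equation}

If $n\ge4$, then $H^3r^{n-4}\ge cH^{3-(k-1)(n-4)/2}$. This exponent exceeds $k$, and hence $\beta$, because $k<k_S$. If $n=3$, then $H^3r^{-1}\ge cH^4$, while $\beta<\frac{17}5$. In both cases \eqref{Glow} contradicts \eqref{Gup} for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Since $z\le Z$ for $t\ge3$, Proposition \ref{Zb} shows that $z$ is bounded. By Lemma \ref{vz}, so are $v$ and $w$. Lemma \ref{crit} completes the proof.
\end{proof}

\section{Unbounded solutions}
In this section $\gamma(s)=s^{-k}$ with $k>k_S$, $\Omega=B_R$, and all functions are radial. Replacing $(u,v)$ by $\bar u^{-1}(u,v)(x,\bar u^kt)$ turns $\e$ into $\e\bar u^{-k}$. So it suffices to prove Theorem \ref{TH2} for $\bar u=1$ and small $\e\ge0$. We take $v_0=A^{-1}u_0$. Constants may depend on $R$, except for those written $C_k$.

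We take $R$ so small that the first positive Neumann eigenvalue $\mu_1$ of $-\Delta$ is large in terms of $k$. By scaling, $e^{s\Delta}u\ge\frac34$ for $s\ge c(n)R^2$. Since
\[
w=\int_0^\infty e^{-sA}u\,ds,\qquad v(t)=\int_0^\infty e^{-sA}u\big((t-\e s)_+\big)ds,
\]
we also have $v,w\ge\frac12$ for small $R$.

The function $\Psi_L(s)=\int_0^s\max\{\sigma,L\}^{-k}d\sigma$ is concave, vanishes at $0$, and is bounded by $C_kL^{1-k}$. Hence $A\Psi_L(w)\ge\Psi_L'(w)u$, which gives
\begin{equation}\label{tail}
A^{-1}\big[uw^{-k}\one_{\{w\ge L\}}\big]\le C_kL^{1-k}\qquad(L>0).
\end{equation}

\subsection{Two inequalities at fixed time}
Let $u\ge0$ be radial and continuous with $\bar u=1$, and let $w=A^{-1}u$. Put
\[
q=uw^{-k}-1,\qquad\mathcal D=\io w^kq^2,\qquad X=\io(w^k-1)_+,\qquad Y=\int_{\{w>2\}}w^k .
\]
Since $\overline{w^k}\ge1$, we have $\io|w^k-1|\le2X$. Hence $Y$ and $\int_{\{w\le2\}}(w-1)^2$ are at most $2X$.

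\begin{lemma}\label{coer}
If $X$ is small enough, then $Y+\int_{\{w\le2\}}(w-1)^2\le C\mathcal D$. In particular $X^2\le C\mathcal D$.
\end{lemma}
\begin{proof}
Let $\varphi=\min\{w,2\}-1$. Testing $-\Delta w=w^kq+w^k-w$ with $\varphi$ gives
\[
\|\nabla\varphi\|_2^2\le\mathcal D+C_k\big(\|\varphi\|_2^2+Y\big).
\]
Also $|\io\varphi|\le Y$. As $\mu_1$ is large, Poincar\'e's inequality gives $\|\varphi\|_2^2\le C(\mathcal D+Y)$. It remains to prove $Y\le C\mathcal D$.

Suppose not. Then there is a sequence, whose index we omit, with $X\to0$, $Y>0$ and $\mathcal D=o(Y)$. Let $\varrho=Y^{1/n}$. Write $w^kq=\varphi_1+\varphi_2$, where $\varphi_1$ is the restriction of $w^kq$ to $\{w>2\}\cup B_\varrho$. Then $\|\varphi_1\|_1=o(Y)$ and $\|\varphi_2\|_2=o(\varrho^{n/2})$. For radial $\varphi$, Newton's theorem gives
\[
|A^{-1}\varphi|(x)\le C\io|\varphi(y)|\max\{|x|,|y|\}^{2-n}dy .
\]
As $\varphi_2$ vanishes in $B_\varrho$, it follows that $A^{-1}\varphi_2\to0$ uniformly. Moreover, $w^k\one_{\{w\le2\}}$ is bounded and tends to $1$ in $L^1$. Hence, uniformly in $x$,
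\begin{equation}\label{wdec}
w=1+o(1)+A^{-1}\big[w^k\one_{\{w>2\}}\big]+o(Y)|x|^{2-n}.
\end{equation}
In particular $w\le CY|x|^{2-n}$ on $\{w>2\}$, and this set shrinks to the origin.

Choose $r$ such that $B_r$ carries half of the integral $Y$. The bound on $w$ outside $B_r$ gives
\[
\lambda:=Y^{k-1}r^{n-k(n-2)}\ge c .
\]
Since $k(n-2)>n$, this implies $r^{n-2}/Y\to0$. Put $W(y)=r^{n-2}Y^{-1}w(ry)$, and let $\mu$ be the image of the probability measure $Y^{-1}w^k\one_{\{w>2\}}dx$ under $x\mapsto x/r$. Near the origin the kernel of $A^{-1}$ is $(1+o(1))\Gamma(x-y)$. So \eqref{wdec} gives
\[
W=(1+o(1))\Gamma*\mu+o(1)
\]
locally uniformly in $\mathbb R^n\setminus\{0\}$.

Since $\mu(B_1)=\frac12$, the functions $W$ are bounded below on compact subsets of $\mathbb R^n\setminus\{0\}$. On such sets $\mu$ therefore has density $\lambda W^k$ eventually, and so $\lambda\le C$. The density of $\mu$ is then everywhere at most $C|y|^{-k(n-2)}$, so the measures are tight. Passing to a subsequence, we obtain a radial probability measure $\mu$ and a number $\lambda>0$ such that
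\[
W=\Gamma*\mu,\qquad-\Delta W=\lambda W^k\quad\text{in }\mathbb R^n\setminus\{0\}.
\]

As a function of $s=|y|$, $W$ is decreasing, $s|W'|\le(n-2)W$ and $W\le Cs^{2-n}$. Also $W(s)\ge\Gamma(s)\mu(B_s)\ge cs^2W(s)^k$, so $W\le Cs^{-2/(k-1)}$. Consider the Pohozaev function
\[
\mathcal P(s)=s^n\Big(\frac{W'^2}2+\frac{\lambda W^{k+1}}{k+1}\Big)+\frac{n-2}2s^{n-1}WW' .
\]
Because $k>k_S$, the above bounds show that $\mathcal P$ tends to $0$ both as $s\to0$ and as $s\to\infty$. But
\[
\mathcal P'=\lambda\Big(\frac n{k+1}-\frac{n-2}2\Big)s^{n-1}W^{k+1}<0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{err}
If $X$ is small enough, then $\io(u-w^k)A^{-1}q\le\frac12\mathcal D$.
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $X\to0$, with a number $L>2$ fixed. Put $m=\int_{\{w>2\}}(u+w^k)\le2Y+\sqrt{Y\mathcal D}$. By Lemma \ref{coer},
\begin{equation}\label{mb}
m+\int_{\{w\le2\}}(w-1)^2\le C\min\big\{\mathcal D,\sqrt{X\mathcal D}\big\}.
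\end{equation}
Fix $1<p<\min\{2,\frac n{n-2}\}$. Then $m^p\le CX^{p-1}\mathcal D$, and $A^{-1}$ maps $L^1$ into $L^p$.

Write $q=q_1+q_2$ with $q_1=q\one_{\{w\le L\}}$, and $u-w^k=\varphi_1+\varphi_2$ with $\varphi_1=(u-w^k)\one_{\{w\le2\}}$. Then
\[
\|q_1\|_2^2,\ \|\varphi_1\|_2^2\le2^k\mathcal D,\qquad\|q_2\|_1,\ \|\varphi_2\|_1\le m,\qquad\|A^{-1}q_2\|_\infty\le C_kL^{1-k}+o(1),
\]
the last bound coming from \eqref{tail}. Moreover, $\io(u-w^k)=-\io(w^k-1-k(w-1))$. So \eqref{mb} gives $|\io\varphi_1|\le C\sqrt{X\mathcal D}$. Separating the mean of $q_1$, we find
\[
\io\varphi_1A^{-1}q_1\le\Big(\frac{2^k}{1+\mu_1}+o(1)\Big)\mathcal D\le\Big(\frac14+o(1)\Big)\mathcal D .
\]
Next, $\|A^{-1}q_2\|_2^2\le Cm^p$, so
\[
\io\varphi_1A^{-1}q_2\le o(1)\mathcal D,\qquad\io\varphi_2A^{-1}q_2\le\big(CL^{1-k}+o(1)\big)\mathcal D,
\]
with $C$ independent of $L$. On the support of $q_1$ we have $A^{-1}[u\one_{\{w>2\}}]\le w\le L$. Hence
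\[
\int_{\{w>2\}}uA^{-1}q_1=\io q_1A^{-1}\big[u\one_{\{w>2\}}\big]\le C\sqrt{\mathcal D}\,(L^{2-p}m^p)^{1/2}\le o(1)\mathcal D .
\]
Finally, the negative part $q_-$ is at most $1$, so $\|A^{-1}q_-\|_\infty\le C\|q_-\|_n\le C\mathcal D^{1/n}$. Thus
\[
-\int_{\{w>2\}}w^kA^{-1}q_1\le CY\mathcal D^{1/n}\le CX^{1/n}\mathcal D .
\]
Add these five estimates, and choose first $L$ large and then $X$ small.
\end{proof}

\subsection{The threshold solution}
Fix $\delta>0$ such that Lemmas \ref{coer} and \ref{err} hold for $X\le\delta$. Put
\[
J_0(w)=\frac12\|w-1\|_{H^1}^2-\io\Big(\frac{w^{k+1}-1}{k+1}-(w-1)\Big),\qquad d=v-w .
\]

\begin{lemma}\label{en}
Let $\e\ge0$ be small. Then $|d|\le C\e$ and $w_t\le A^{-1}[uv^{-k}]\le C$. There is $C_2>0$ such that $J=J_0(w)+C_2\e\|d\|_2^2$ satisfies, whenever $X\le\delta$,
\[
J'\le-\tfrac14\mathcal D,\qquad\e\frac d{dt}\|d\|_2^2+\|d\|_2^2\le C\e^2\mathcal D .
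\]
\end{lemma}
\begin{proof}
By \eqref{key}, $(\e\partial_t+A)d=\e\big(uv^{-k}-A^{-1}[uv^{-k}]\big)$, and $d(0)=0$. Since $(\e\partial_t+A)\Psi_{1/2}(v)\ge uv^{-k}$, comparison gives $d\le C\e$. As long as $v\ge w/2$, \eqref{tail} gives $A^{-1}[uv^{-k}]\le C$, and hence $d\ge-C\e$. For small $\e$ this persists for all time.

Now let $X\le\delta$, and put $\tilde q=uv^{-k}-uw^{-k}$. Then $w_t=(A^{-1}-I)(q+\tilde q)$ and $|\tilde q|\le C(1+q)|d|/w$. By Lemma \ref{coer} and \eqref{tail},
\[
\io w^k\tilde q^2\le C\big(\e^2\mathcal D+\|d\|_2^2\big),\qquad\|A^{-1}\tilde q\|_\infty\le C\e .
\]
We have $\frac d{dt}J_0=\io(u-w^k)w_t$. Split $u-w^k=\varphi_1+\varphi_2$ as in the proof of Lemma \ref{err}. That lemma and \eqref{mb} give
\[
\frac d{dt}J_0\le-\frac12\mathcal D+C\e\mathcal D+C\sqrt{\mathcal D}\,\|d\|_2\le-\frac38\mathcal D+C_2\|d\|_2^2 .
\]
Furthermore $\|w_t\|_2\le C(\sqrt{\mathcal D}+\|d\|_2)$. Testing $(\e\partial_t+A)d=-\e w_t$ with $d$ gives the second inequality of the lemma for small $\e$. Adding $C_2$ times this inequality to the previous one gives the first.
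\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
\emph{Step 1: a trapping property.} By Lemmas \ref{coer} and \ref{en}, $X'\le C$ and $J'\le-cX^2$ while $X\le\delta$. So $J$ drops by at least some $\delta_1>0$ while $X$ passes from $\delta/2$ to $\delta$. Consequently, if $X(0)\le\delta/2$, $J(0)<\delta_1$ and $J\ge0$ for all $t$, then
\begin{equation}\label{trap}
X<\delta\ \text{ for all }t,\qquad\int_0^\infty\mathcal D\,dt<\infty .
\end{equation}

\emph{Step 2: the initial data.} Since $k>k_S$, we can choose $\alpha$ with
\[
\frac2{k-1}<\alpha<\min\Big\{\frac{n-2}2,\frac nk\Big\}.
\]
Take a radial $\xi\in C_c^\infty(B_1)$ with $\xi\ge0$ and $\xi\not\equiv0$. For small $r>0$, put $\xi_r=\xi(\cdot/r)$, $H=r^{-\alpha}$ and
\[
u_0^\theta=1+\theta Hr^{-2}\big(\xi_r-\overline{\xi_r}\big),\qquad0\le\theta\le1 .
\]
These functions are smooth and positive, and $|w(0)-1|\le CHr^{n-2}(r+|x|)^{2-n}$. Hence
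\[
X(0)\le C\big(Hr^{n-2}+H^kr^n\big),\qquad J(0)\le CH^2r^{n-2},
\]
and both bounds tend to $0$ with $r$. For $\theta=1$ we have $w(0)\ge cH$ on $B_r$, so that
\[
J(0)\le CH^2r^{n-2}-cH^{k+1}r^n<0
\]
for small $r$. Fix $r$ so small that this holds, and that $X(0)\le\delta/2$ and $J(0)<\delta_1$ for all $\theta$.

\emph{Step 3: the threshold.} Let $I_0$ be the set of $\theta\in[0,1]$ for which $J\ge0$ for all $t$. It is closed, by continuous dependence on bounded time intervals, and $1\notin I_0$. Let $I_1$ be the set of $\theta\in I_0$ for which $w$ is bounded. Then $0\in I_1$. We claim that $I_1$ is open in $[0,1]$.

Let $\theta\in I_1$. By the Krylov--Safonov estimate, $w$ is uniformly H\"older continuous. So \eqref{trap} and $X^2\le C\mathcal D$ give $X\to0$, and then $w\to1$ uniformly as $t\to\infty$. Since $\|w-1\|_{H^1}^2=\io u(w-1)$, and $\e\|d\|_2^2\to0$ by Lemma \ref{en} and \eqref{trap}, we get $J\to0$.

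Fix $\sigma\in(0,1)$ such that $\|w-1\|_\infty\le\sigma$ implies $X<\delta$. In that case we also have $J\ge\frac14\|w-1\|_{H^1}^2$, because $\mu_1$ is large. Given $\sigma'>0$, there is $T\ge1$ such that, for all $\theta'$ near $\theta$, the corresponding solution satisfies
\[
X<\delta\ \text{ on }[0,T],\qquad\|w-1\|_\infty<\sigma/2\ \text{ on }[T-1,T],\qquad J(T)<\sigma' .
\]
For $t\ge T$, as long as $\|w-1\|_\infty\le\sigma$, we have $\|w-1\|_{H^1}^2\le4J\le4\sigma'$. Moreover $w$ then obeys a H\"older bound independent of $\sigma'$ and $T$. If $\sigma'$ is small, interpolation gives $\|w-1\|_\infty\le\sigma/2$, so these bounds hold for all $t\ge T$. Thus $J$ is non-increasing on $[0,\infty)$ and eventually non-negative, and $w$ is bounded. Hence $\theta'\in I_1$, which proves the claim.

It follows that $\theta^*=\sup I_1$ belongs to $I_0$ but not to $I_1$. For these data $w$ is unbounded. Since $|v-w|\le C\e$ and $\|w\|_\infty\le\|u\|_\infty$, so are $v$ and $u$.
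\end{proof}

\end{document}
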